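\documentclass{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage[UKenglish]{babel}

\DeclareMathOperator{\module}{mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\til}{\mathcal{T}}
\newcommand\blfootnote[1]{%
  \begingroup
  \renewcommand\thefootnote{}\footnote{#1}%
  \addtocounter{footnote}{-1}%
  \endgroup
}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{COUNTING $\tau$-EXCEPTIONAL SEQUENCES BY DELETION AND CONTRACTION}
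\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Msapato counted the complete $\tau$-exceptional sequences over four families of Nakayama algebras, finding among other things the restricted Fubini numbers and the numbers $n^n$. We give one short induction which covers every Nakayama algebra. It expresses the number of sequences as a weighted count of the tilings of the quiver by non-zero paths. Each of the four cases then takes a few lines.
\end{abstract}

\tableofcontents
\blfootnote{Keywords: $\tau$-exceptional sequence, Nakayama algebra, deletion and contraction, tiling, restricted Fubini numbers.}

\section{Introduction}

Fix an algebraically closed field $\F$, and let $A$ be a finite dimensional $\F$-algebra with $n$ simple modules. A complete $\tau$-exceptional sequence over $A$, in the sense of Buan and Marsh \cite{BM}, is a list of $n$ modules chosen from right to left. One picks an indecomposable $M$ with $\Hom(M,\tau M)=0$, passes to Jasso's $\tau$-perpendicular category $J(M)$ \cite{Jas}, and repeats. For hereditary algebras this gives the classical complete exceptional sequences, which were counted in Dynkin type by Seidel \cite{Sei} and by Obaid, Nauman, Al-Shammakh, Fakieh and Ringel \cite{ONAFR}.

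Msapato \cite{Msa} took up the counting problem for the truncated linear and cyclic Nakayama algebras $\Gamma_n^t$ and $\Lambda_n^t$. The main results of that paper are that the answer for $\Gamma_n^2$ is the restricted Fubini number $F_{n,\leqslant 2}$, and that the answer for $\Lambda_n^n$ is $n^n$. The families $\Lambda_n^2$ and $\Gamma_n^{n-1}$ are also treated. For each family in turn, the proof finds the Bongartz completions, computes their endomorphism algebras to identify the categories $J(M)$, obtains a recurrence by interleaving sequences, and analyses that recurrence with generating functions.

Other descriptions of these sequences are available. Mendoza and Treffinger \cite{MT} match them with certain orderings of $\tau$-tilting modules, which Adachi \cite{Ada} classified for Nakayama algebras, and Barnard and Hanson \cite{BH} relate them to chains of wide subcategories. Their mutation over Nakayama algebras is studied in \cite{BKT} and \cite{KT}. Related kinds of sequences are counted by Sen \cite{Sen} and by Igusa and Sen \cite{IS}. We do not know of an earlier counting formula for arbitrary Nakayama algebras.

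Our main result, Theorem \ref{main}, is that a Nakayama algebra with $n$ vertices has exactly
\[
n!\,\sum_{\til}\ \prod_{q\in\til}\frac{(|q|-1)^{|q|-1}}{|q|!}
\]
complete $\tau$-exceptional sequences. Here $\til$ runs over the sets of non-zero paths which together visit each vertex exactly once, and $|q|$ is the number of vertices of $q$. The proof has two steps. First, passing to $J(M)$ either deletes a vertex, or contracts a path and splits off its interior. This is linear algebra. Second, the displayed sum obeys the resulting recurrence, as one sees by marking a vertex. No Bongartz completions, endomorphism algebras or interleavings are needed, and the count in type $A$ is a consequence of the argument. We quote only the list of indecomposable modules, a standard exact sequence for $\tau$, and the equation $T=xe^T$ of the tree function.

Some of the ideas have earlier sources. Sorting sequences by their last term is the method of \cite{Sei,ONAFR,Msa}, and special cases of Lemma \ref{perp} appear in \cite{Msa}. Inverting paths in a Nakayama algebra is a form of universal localisation, studied in this setting by Marks \cite{Mar}. The number $(k-1)^{k-1}$ is Gessel's count of prime parking functions, see \cite[Exercise 5.49]{Sta}. Our weights were suggested by this count, by \cite{Ada,MT}, and by the link between parking functions and exceptional sequences in \cite{GG}. None of these results is used in the proof.

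Two statements in the February 2020 preprint of \cite{Msa} need correcting: the exponents in the closed formula for $\Lambda_n^2$, and the recurrence for $\Gamma_n^{n-1}$ together with the differential equation derived from it. We prove the correct formulas and explain the differences in Remarks \ref{remL} and \ref{remK}. All numbered references to \cite{Msa} are to that preprint, and we make no claim about the journal version.

\section{Definitions and Notation}

We write $\module A$ for the category of finite dimensional left $A$-modules, $\tau$ for its Auslander--Reiten translate, and $D$ for the vector space dual. Modules are counted up to isomorphism.

\begin{definition}\textbf{$\tau$-exceptional sequence} \cite{AIR,Jas,BM}.\label{defseq}
A module $M$ is \textit{$\tau$-rigid} when $\Hom(M,\tau M)=0$. In that case $J(M)$ is the full subcategory of modules $X$ with $\Hom(M,X)=0=\Hom(X,\tau M)$. The empty sequence is \textit{$\tau$-exceptional}, and $(M_1,\dots,M_r)$ is \textit{$\tau$-exceptional} when $M_r$ is indecomposable and $\tau$-rigid and $(M_1,\dots,M_{r-1})$ is $\tau$-exceptional in $J(M_r)$. It is \textit{complete} when $r$ is the number of simple $A$-modules. We let $N(A)$ be the number of complete $\tau$-exceptional sequences.
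\end{definition}

In the recursive step $J(M_r)$ is regarded as a module category with its own translate. For our algebras, Lemma \ref{perp} shows directly that it is one.

\begin{definition}\textbf{Nakayama algebra.}
Let $Q$ be a finite quiver with at most one arrow into, and at most one arrow out of, each vertex. A \textit{Nakayama algebra} is a finite dimensional algebra $A=\F Q/I$, where $I$ is generated by paths of positive length. The paths in $I$ are called \textit{zero} paths.
\end{definition}

The \textit{length} $l(p)$ of a path $p$ is its number of arrows. We allow $Q$ to be disconnected or empty, and we allow arrows to be zero. In particular, the class is closed under products. Let $\A_n$ be the path algebra of $1\to2\to\dots\to n$, so that $\A_0=0$. For $t\geq1$, killing all paths of length $t$ in $\A_n$ gives $\Gamma_n^t$, and doing the same in the path algebra of the oriented $n$-cycle gives $\Lambda_n^t$.

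We view $A$-modules as representations of $Q$ on which the zero paths act as zero. Thus a module $X$ has a space $X_a$ at each vertex $a$, and a map $X_p\colon X_a\to X_b$ for each path $p$ from $a$ to $b$. The projective module $P_a$ has the non-zero paths starting at $a$ as a basis, and $\Hom(P_a,X)=X_a$.

\begin{definition}\textbf{Tiling.}
A \textit{tile} of $A$ is a non-zero path $q$ with no repeated vertex. Its \textit{size} is $|q|=l(q)+1$, so the vertices are the tiles of size one. A \textit{tiling} is a set of tiles such that each vertex lies on exactly one of them. With $0^0=1$, put
\[
w_k=\frac{(k-1)^{k-1}}{k!}\quad(k\geq1),\qquad\qquad
Z(A)=\sum_{\text{tilings }\til}\ \prod_{q\in\til}w_{|q|}.
\]
\end{definition}

Clearly $Z(0)=1$ and $Z(A\times B)=Z(A)Z(B)$.

\begin{example}
We have $w_1=1$ and $w_2=\frac12$. The tilings of $\Gamma_3^2$ are $\{1,2,3\}$, $\{1\to2,\,3\}$ and $\{1,\,2\to3\}$, so $Z(\Gamma_3^2)=1+\frac12+\frac12=2$.
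\end{example}

\section{Preliminary Results}

Throughout this section $A=\F Q/I$ is a Nakayama algebra with $n$ vertices. We use two standard facts about modules.

\begin{proposition}\label{indec}\cite[V.3.5]{ASS}.
Every indecomposable $A$-module is isomorphic to $P_a/\rad^lP_a$ for a unique vertex $a$ and a unique $l$ with $1\leq l\leq\dim P_a$.
\end{proposition}

\begin{proposition}\label{exact}\cite[Proposition 2.4]{AIR}.
If $P'\to P\to M\to0$ is a minimal projective presentation, then for every module $X$ there is an exact sequence
\[
0\to\Hom(M,X)\to\Hom(P,X)\to\Hom(P',X)\to D\Hom(X,\tau M)\to0.
\]
\end{proposition}

At most one path of each length starts at a given vertex. By Proposition \ref{indec}, the non-projective indecomposables therefore correspond to the non-zero paths of positive length: a path $p$ from $a$ to $b$ gives $M_p=P_a/\rad^{l(p)}P_a$. The paths from $a$ which are shorter than $p$ form a basis of $M_p$. Its minimal projective presentation is the map $P_b\to P_a$ defined by $p$.

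\begin{lemma}\label{rigid}
The module $M_p$ is $\tau$-rigid if and only if $p$ is a tile. In that case
\[
J(M_p)=\{X\in\module A: X_p\text{ is invertible}\}.
\]
\begin{proof}
Proposition \ref{exact} gives $\Hom(M_p,X)\cong\ker X_p$ and $D\Hom(X,\tau M_p)\cong\coker X_p$, which proves the second claim. Now take $X=M_p$, on which $p$ acts as zero. Then $\coker X_p=X_b$, so $M_p$ is $\tau$-rigid exactly when the last vertex $b$ of $p$ does not occur earlier in $p$. A path in $Q$ which repeats any vertex winds around a cycle, and so repeats its last vertex. This proves the first claim.
\end{proof}
\end{lemma}

\begin{definition}\textbf{Deletion and contraction.}
For a vertex $a$, let $A-a$ be the Nakayama algebra obtained by removing $a$ and its arrows, the remaining paths being zero exactly when they are zero in $A$. For a tile $p$ of positive length, let $Q/p$ be the quiver obtained by shrinking $p$ to one vertex, and let $\bar r$ be the image in $Q/p$ of a path $r$. Let $A/p$ be the quotient of $\F(Q/p)$ by the ideal generated by the images of the zero paths.
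\end{definition}

No zero path is a subpath of $p$, so these images have positive length. Every sufficiently long path of $Q/p$ is such an image. Hence $A/p$ is a Nakayama algebra, with $n-l(p)$ vertices.

A representation $Y$ of $Q/p$ expands to a representation $EY$ of $Q$, with identity maps along $p$. A path $r$ acts on $EY$ as $\bar r$ acts on $Y$, so
\begin{equation}\label{expand}
EY\text{ is an $A$-module}\iff Y\text{ is an $A/p$-module}.
\end{equation}
Thus $E$ is an equivalence from $\module A/p$ to the category of $A$-modules on which every arrow of $p$ acts invertibly.

\begin{lemma}\label{perp}
For each vertex $a$ and each tile $p$ of length $l\geq1$,
\[
J(P_a)\simeq\module(A-a)\qquad\text{and}\qquad J(M_p)\simeq\module(A/p\times\A_{l-1}).
\]
Both algebras on the right are Nakayama algebras with $n-1$ vertices.
\begin{proof}
As $\tau P_a=0$, the category $J(P_a)$ consists of the modules with $X_a=0$, which are the modules over $A-a$.

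Write $p=(v_0\to\dots\to v_l)$ and let $X\in J(M_p)$. At an interior vertex $v$ of $p$, the composite $X_{v_0}\to X_v\to X_{v_l}$ along $p$ is invertible. Hence
\[
X_v=X'_v\oplus X''_v,\qquad\text{where}\quad X'_v=\im(X_{v_0}\to X_v),\quad X''_v=\ker(X_v\to X_{v_l}).
\]
At all other vertices put $X'_v=X_v$ and $X''_v=0$. The only arrows which touch an interior vertex are those of $p$, so $X=X'\oplus X''$ is a decomposition of modules. Every morphism in $J(M_p)$ respects it. Each arrow of $p$ acts invertibly on $X'$, and $X''$ is supported on the interior of $p$. Conversely, all modules of either kind lie in $J(M_p)$, by Lemma \ref{rigid}. Those of the first kind form a category equivalent to $\module A/p$. Those of the second kind form $\module\A_{l-1}$, because $p$ has no zero subpath.
\end{proof}
\end{lemma}

The same two operations act on tilings.

\begin{lemma}\label{tilings}
Let $a$ be a vertex and $p$ a tile of positive length.
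\begin{enumerate}
\item Removing $a$ is a bijection from the tilings of $A$ having $a$ as a tile to the tilings of $A-a$.
\item Shrinking $p$ is a bijection from the tilings of $A$ in which some tile has $p$ as a subpath to the tilings of $A/p$. It lowers the size of that tile by $l(p)$ and preserves the other sizes.
\end{enumerate}
\begin{proof}
The first part is immediate. For the second, consider only paths with no repeated vertex. The map $q\mapsto\bar q$ is a bijection from those paths of $Q$ which contain $p$ or are disjoint from it to the paths of $Q/p$. It remains to check that $q$ is non-zero exactly when $\bar q$ is. Let $U_q$ be the representation with $\F$ at the vertices of $q$, identity maps on the arrows of $q$, and zero elsewhere. It is an $A$-module exactly when $q$ is non-zero, and likewise for $U_{\bar q}$ over $A/p$. Since $U_q=EU_{\bar q}$, the claim follows from \eqref{expand}.
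\end{proof}
\end{lemma}

Finally we need two properties of the weights. Put
\[
c_l=\frac{l^{l-1}}{l!},\qquad T(x)=\sum_{l\geq1}c_lx^l,\qquad \Phi(x)=\sum_{k\geq1}w_kx^k.
\]
The formal power series $T$ is the tree function. It satisfies $T=xe^T$, which is Cayley's formula for rooted trees \cite[Section 5.3]{Sta}. Equivalently, $T(x)=-W(-x)$ for Lambert's function $W$.

\begin{lemma}\label{series}
We have $\Phi'=1/(1-T)$ and $1/(1-\Phi)=e^T=T/x$. Consequently
\begin{equation}\label{weights}
Z(\A_{l-1})=c_l\quad(l\geq1)\qquad\text{and}\qquad kw_k=\sum_{l=1}^{k-1}(k-l)\,c_l\,w_{k-l}\quad(k\geq2).
\end{equation}
\begin{proof}
Differentiating $T=xe^T$ gives $T'=e^T/(1-T)$. Therefore
\[
\Phi'=\sum_{m\geq0}\frac{m^m}{m!}x^m=1+xT'=\frac1{1-T}=T'e^{-T},
\]
and so $\Phi=1-e^{-T}$. The tilings of $\A_m$ correspond to the compositions of $m$, so $\sum_mZ(\A_m)x^m=1/(1-\Phi)=T/x$. This is the first identity in \eqref{weights}. The second is the coefficient of $x^{k-1}$ in $\Phi'=1+T\Phi'$.
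\end{proof}
\end{lemma}

\section{The general case}

\begin{theorem}\label{main}
Every Nakayama algebra $A$ with $n$ vertices satisfies $N(A)=n!\,Z(A)$.
\begin{proof}
We use induction on $n$. For $n=0$ both sides are $1$, so let $n\geq1$. In the sums below, $a$ runs over the vertices and $p$ over the tiles of positive length. By Lemma \ref{rigid}, the possible last terms of a sequence are the modules $P_a$ and $M_p$. Lemma \ref{perp}, the inductive hypothesis and the first identity in \eqref{weights} give
\begin{align*}
N(A)&=\sum_aN(A-a)+\sum_pN(A/p\times\A_{l(p)-1})\\
&=(n-1)!\,\Big(\sum_aZ(A-a)+\sum_pc_{l(p)}\,Z(A/p)\Big).
\end{align*}
We must show that the bracket equals $nZ(A)$. The sizes of the tiles in any tiling add up to $n$, so
\[
nZ(A)=\sum_{\til}\ \sum_{q\in\til}\ |q|\,w_{|q|}\prod_{r\in\til\setminus\{q\}}w_{|r|}.
\]
By Lemma \ref{tilings}(1), the terms with $|q|=1$ add up to $\sum_aZ(A-a)$. A tile $q$ of size $k\geq2$ has $k-l$ subpaths of length $l$, so the second identity in \eqref{weights} reads
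\[
|q|\,w_{|q|}=\sum_{p\text{ a subpath of }q}c_{l(p)}\,w_{|q|-l(p)}.
\]
Substitute this into the remaining terms and group them by $p$. By Lemma \ref{tilings}(2), the terms belonging to $p$ add up to $c_{l(p)}Z(A/p)$, as required.
\end{proof}
\end{theorem}

\begin{corollary}\label{truncated}
We have $N(\A_n)=(n+1)^{n-1}$. For $t\geq1$, put $\Phi_t=w_1x+\dots+w_tx^t$. Then
\[
\sum_{n\geq0}N(\Gamma_n^t)\frac{x^n}{n!}=\frac1{1-\Phi_t}
\qquad\text{and}\qquad
\sum_{n\geq1}N(\Lambda_n^t)\frac{x^n}{n!}=\frac{x\Phi_t'}{1-\Phi_t}.
\]
\begin{proof}
By Theorem \ref{main} and \eqref{weights}, $N(\A_n)=n!\,c_{n+1}=(n+1)^{n-1}$. The tilings of $\Gamma_n^t$ correspond to the compositions of $n$ with parts at most $t$, which gives the first series. In a tiling of $\Lambda_n^t$, the tile through vertex $1$ has some size $k\leq\min(n,t)$. There are $k$ such tiles, and the other tiles form a tiling of $\Gamma_{n-k}^t$. So $Z(\Lambda_n^t)=\sum_kkw_kZ(\Gamma_{n-k}^t)$, which gives the second series.
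\end{proof}
\end{corollary}

\section{The \texorpdfstring{$\Gamma_n^2$}{Gamma(n,2)} case}

The restricted Fubini number $F_{n,\leqslant2}$ counts the ordered partitions of an $n$-element set into singletons and pairs. Here and in the next section we put
\[
\lambda=\frac{1+\sqrt3}{2}=(\sqrt3-1)^{-1},\qquad \mu=\frac{1-\sqrt3}{2}=(-\sqrt3-1)^{-1},
\]
so that $1-\Phi_2=1-x-\frac{x^2}2=(1-\lambda x)(1-\mu x)$.

\begin{theorem}\cite[Theorem 4.6]{Msa}.
The numbers $G_n=N(\Gamma_n^2)$ satisfy
\[
\sum_{n\geq0}G_n\frac{x^n}{n!}=\frac1{1-x-\frac{x^2}2}
\qquad\text{and}\qquad
G_n=F_{n,\leqslant2}=\frac{n!}{\sqrt3}\big(\lambda^{n+1}-\mu^{n+1}\big).
\]
\begin{proof}
For $k\leq2$ we have $w_k=1/k!$. By Theorem \ref{main}, $G_n$ is therefore the sum of $n!/(k_1!\cdots k_r!)$ over the compositions $(k_1,\dots,k_r)$ of $n$ with parts at most two. Each term counts the ordered set partitions with those block sizes, so $G_n=F_{n,\leqslant2}$. The series is the case $t=2$ of Corollary \ref{truncated}, and partial fractions give the closed formula.
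\end{proof}
\end{theorem}

\section{The \texorpdfstring{$\Lambda_n^2$}{Lambda(n,2)} case}

\begin{theorem}(Compare \cite[Theorems 5.3--5.5]{Msa}.)
The numbers $L_n=N(\Lambda_n^2)$ satisfy
\[
\sum_{n\geq1}L_n\frac{x^n}{n!}=\frac{x+x^2}{1-x-\frac{x^2}2}
\qquad\text{and}\qquad L_n=n!\,(\lambda^n+\mu^n).
\]
Moreover, $L_n=nG_{n-1}+n(n-1)G_{n-2}$ for $n\geq2$.
\begin{proof}
The series is the case $t=2$ of Corollary \ref{truncated}. It equals $\frac{\lambda x}{1-\lambda x}+\frac{\mu x}{1-\mu x}$, and it is also $x+x^2$ times the series for $G_n$. Now compare coefficients.
\end{proof}
\end{theorem}

\begin{remark}\label{remL}
The values $1,4,15,84,\dots$ agree with those listed in \cite{Msa}. In the closed formula of \cite[Theorem 5.5]{Msa}, the exponents $-n-2$ and $-n-3$ should be $-n$ and $-n+1$. With this change it is equivalent to ours.
\end{remark}

\section{The \texorpdfstring{$\Lambda_n^n$}{Lambda(n,n)} case}

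\begin{theorem}\cite[Theorem 6.10]{Msa}.
Let $H_n=N(\Lambda_n^n)$ for $n\geq1$, and let $H_0=1$. Then
\[
H_n=n^n\qquad\text{and}\qquad\sum_{n\geq0}H_n\frac{x^n}{n!}=\frac1{1-T(x)}=\frac1{1+W(-x)}.
\]
\begin{proof}
Let $n\geq1$. The series $\Phi_n$ and $\Phi$ agree up to degree $n$. By Corollary \ref{truncated} and Lemma \ref{series}, $H_n/n!$ is thus the coefficient of $x^n$ in
\[
\frac{x\Phi'}{1-\Phi}=T\Phi'=\Phi'-1,
\]
which is $n^n/n!$. The generating function is then $\Phi'=1/(1-T)$.
\end{proof}
\end{theorem}

\section{The \texorpdfstring{$\Gamma_n^{n-1}$}{Gamma(n,n-1)} case}

For this family \cite{Msa} gives a recurrence and a differential equation, but no closed formula.

\begin{theorem}\label{K}
For $n\geq2$, the numbers $K_n=N(\Gamma_n^{n-1})$ satisfy
\[
K_n=(n+1)^{n-1}-(n-1)^{n-1}
\qquad\text{and}\qquad
\sum_{n\geq2}K_n\frac{x^n}{n!}=e^{T(x)}+e^{-T(x)}-2.
\]
\begin{proof}
The tilings of $\Gamma_n^{n-1}$ are those of $\A_n$, except the one consisting of a single tile. Hence $K_n=N(\A_n)-n!\,w_n$, which is the stated number. By Lemma \ref{series}, the generating function is $(e^T-1-x)-(\Phi-x)=e^T+e^{-T}-2$.
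\end{proof}
\end{theorem}

\begin{remark}\label{remK}
Theorem \ref{K} gives $K_2=2$, $K_3=12$ and $K_4=98$. From the same $K_2$ and $K_3$, the recurrence of \cite[Theorem 7.4]{Msa} gives $K_4=102$, as does the differential equation of \cite[Theorem 7.5]{Msa}. The difference comes from \cite[Proposition 7.2]{Msa}, according to which the simple module $S_3=\rad^2P_1$ over $\Gamma_4^3$ has $J(S_3)\simeq\module\A_3$. By Lemma \ref{rigid}, $J(S_3)$ consists of the modules on which the arrow $3\to4$ acts invertibly. Its indecomposables have supports
\[
\{1\},\quad\{2\},\quad\{1,2\},\quad\{3,4\},\quad\{2,3,4\}.
\]
There are five of them, whereas $\module\A_3$ has six. In fact $J(S_3)\simeq\module\Gamma_3^2$, which contributes $12$ sequences in place of $16$.
\end{remark}

\section{Beyond the four cases}

It is shown in \cite[Section 8]{Msa} that, for the other non-hereditary $\Gamma_n^t$ and $\Lambda_n^t$ with $2\leq t\leq n$, some category $J(M)$ is not built from algebras in these two families. This is what limits the method of that paper to four cases. It causes no difficulty here, since deletion and contraction keep us among the Nakayama algebras, and our induction runs over all of them. For example, $\Phi_3=x+\frac12x^2+\frac23x^3$, and for $n=3,4,5,6$ Corollary \ref{truncated} gives
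\[
N(\Gamma_n^3)=16,\ 98,\ 770,\ 7370\qquad\text{and}\qquad N(\Lambda_n^3)=27,\ 148,\ 1170,\ 11400.
\]

\end{document}
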